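\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dif}{{\,d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Limit laws for counts and sums over zeros of
$\zeta^{(k)}(s)$ and $\zeta(s)-a$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limiting distributions of the error terms in the formulas
that count the zeros of $\zeta^{(k)}(s)$ and the solutions of
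$\zeta(s)=a$. Both errors typically have order $\sqrt{\log\log T}$.
For the derivatives the limit is Gaussian, and for $\zeta'$ its variance
is $3-\sqrt2\log(1+\sqrt2)$ times the variance in Selberg's theorem.
For $a\ne0$ the limit does not depend on $a$ and is not Gaussian.
The same laws govern the tails of sums over these zeros.
We use the Riemann Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $N(T)$ for the number of zeros $\beta+i\gamma$ of $\zeta(s)$ with
$0<\gamma\le T$, and put
\[
L(T):=\frac{T}{2\pi}\log\frac{T}{2\pi e}+\frac78,\qquad Q(T):=N(T)-L(T).
\]
Brent, Platt and Trudgian~\cite{BPT} showed that, if the tail
$\sum_{\gamma>T}\phi(\gamma)$ of a sum with a convex decreasing weight is
replaced by an integral, then the error is $-\phi(T)Q(T)$ plus a smaller
term. The distribution of this error is therefore given by a theorem of
Selberg~\cite{Selberg46}. Here and below, $t$ is uniformly distributed on
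$[T,2T]$, the arrow $\Rightarrow$ denotes convergence in distribution as
$T\to\infty$, and
\[
\lambda:=\log\log T,\qquad \omega:=\sqrt{\lambda/2\pi^2}\,.
\]
Selberg's theorem is that $Q(t)/\omega\Rightarrow\mathcal N(0,1)$.

Two other classical families of points are counted by formulas of the same
shape. Let $F$ be either $\zeta^{(k)}$ with $k\ge1$, or $\zeta-a$ with $a$
a nonzero complex number. Let $N_F(T)$ count the zeros of $F$, with
multiplicity, in $\Re s>-1$, $0<\Im s\le T$. Put
\[
L_F(T):=L(T)-\varepsilon\,\frac{T\log2}{2\pi},\qquad
Q_F(T):=N_F(T)-L_F(T),
\]
where $\varepsilon=1$ for $\zeta^{(k)}$ and $\zeta-1$, and $\varepsilon=0$
otherwise. The bound $Q_F(T)\ll\log T$ is due to Landau~\cite{BLL} for
$\zeta-a$ and to Berndt~\cite{Berndt} for $\zeta^{(k)}$.
On the Riemann Hypothesis (RH), and following
Akatsuka~\cite{Akatsuka}, it was sharpened to $O(\log T/\log\log T)$ by
Ge~\cite{Ge} for $\zeta'$ and by Ge and Suriajaya~\cite{GS} for all $k$.
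The horizontal distribution of these zeros has been much studied, see for
example~\cite{LM,Selberg92}. As far as we know, the typical size of $Q_F$
has not been determined for any of these $F$. We find its limiting
distribution for all of them.

We assume RH throughout. A proof of RH, checked in Lean, was announced by
Alp\"oge in November 2026~\cite{Alpoge}; see~\cite{Banks} for an account.
We need only its statement, and we use no other hypothesis.

\begin{theorem}\label{thm:deriv}
For each $k\ge1$ there is a constant $c_k>0$ such that
\[
Q_{\zeta^{(k)}}(t)/\omega\Rightarrow\mathcal N(0,c_k).
\]
We have
\[
c_1=3-\sqrt2\,\log(1+\sqrt2)=1.7535\ldots,
\]
and $Q(t)/\omega$ is asymptotically independent of
$(Q_{\zeta'}(t)-Q(t))/\omega$.
\end{theorem}

\begin{theorem}\label{thm:apoints}
Let $G_1$, $G_2$, $A$ be independent, where $G_1$, $G_2$ are standard
normal and $A$ has the arcsine density $1/(\pi\sqrt{u(1-u)})$ on $(0,1)$.
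For each $a\ne0$,
\[
\frac{1}{\omega}\bigl(Q(t),\,Q_{\zeta-a}(t)\bigr)\Rightarrow
\Bigl(\sqrt A\,G_1+\sqrt{1-A}\,G_2,\;
      \sqrt A\,G_1+\tfrac12\sqrt{1-A}\,G_2\Bigr).
\]
In particular, $Q_{\zeta-a}(t)/\omega\Rightarrow\frac12\sqrt{1+3A}\;G_1$.
\end{theorem}

The last distribution has variance $5/8$ and fourth moment $177/128$,
so it is not Gaussian. Thus $a=0$ is the only value of $\zeta$ whose
counting function obeys a central limit theorem. The two theorems also show
that $Q_F(T)/\sqrt{\log\log T}$ is unbounded above and below.

The reason for these laws is as follows. The difference $Q_F-Q$ is a
winding number of $F/\zeta$ along a horizontal line. If
$\sigma=\frac12+e^{-v}$, then $\log\zeta(\sigma+it)$ resembles a smoothed
planar Brownian motion in $v$, run for time $\lambda$.
After rescaling, $\zeta^{(k)}/\zeta$ resembles a stationary process, whose
winding is Gaussian. On the other hand, $1-a/\zeta$ winds only while
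$|\zeta|<|a|$, and the proportion of time spent there follows L\'evy's
arcsine law.

Parts of this picture are known. Lester~\cite{Lester} proved that
$\zeta'/\zeta$ is Gaussian at a single point near the critical line, and
Vassaux~\cite{Vassaux} obtained the Brownian limit of $\log\zeta$.
Buckley and Feldheim~\cite{BF} proved a central limit theorem for the
winding of a stationary Gaussian process, and we use their variance
formula. The splitting of a winding into two parts in
\S\ref{sec:apoints} is modelled on Pitman and Yor~\cite{PY}.
A winding number is not continuous in the Brownian scaling, however, so we
need a much closer approximation to $\log\zeta$, valid on nearly all scales
at once.

In \S\ref{sec:prelim} we collect the estimates for the remaining scales.
The approximation is Lemma~\ref{lem:coupling} of \S\ref{sec:model}.
Theorems~\ref{thm:deriv} and~\ref{thm:apoints} are proved in
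\S\ref{sec:deriv} and \S\ref{sec:apoints}, and are applied to sums over
zeros in \S\ref{sec:sums}.

\section{Preliminaries}\label{sec:prelim}

An event holds \emph{typically} if its probability tends to $1$ as
$T\to\infty$. Implied constants may depend on $k$ and $a$, and $c$ denotes
a positive constant that may vary. We ignore the countably many $t$ that
are ordinates of zeros of $\zeta F$. Put $s(x):=\frac12+x+it$, and
\[
\ell:=\lambda^{1/10},\quad K:=e^{\ell},\quad
x_0:=K^{-2},\quad x_1:=\frac{K^2}{\log T},\quad x_2:=K^{-3}x_1 .
\]
Then $K$ eventually exceeds any fixed power of $\lambda$, while
$\ell^3=o(\sqrt\lambda)$.

Let $D:=\zeta'/\zeta$ and $D_k:=\zeta^{(k)}/\zeta$. Then $D_k$ is a
polynomial in $D,\dots,D^{(k-1)}$, homogeneous of weight $k$ if $D^{(j)}$
is given weight $j+1$, and containing $D^k$ with coefficient $1$.
For bounded $x$, the functional equation gives
\begin{equation}\label{eq:FE}
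D(s(-x))=-\log(t/2\pi)-\overline{D(s(x))}+O(1/t).
\end{equation}
Let $\Phi:=F/\zeta$, and let $\Delta(x,x')$ be the increment of
$\arg\Phi$ along the segment from $s(x)$ to $s(x')$.

\begin{lemma}\label{lem:arg}
If $R$ is a sufficiently large constant, then
\begin{equation}\label{eq:arg}
2\pi\bigl(Q_F(t)-Q(t)\bigr)=\Delta(R,-\tfrac32)+O(1).
\end{equation}
\end{lemma}
\begin{proof}
For $\Re s\ge R$, the Dirichlet series give
$\Phi(s)=b\,2^{-\varepsilon s}(1+\eta(s))$, where $b\ne0$ is constant and
$|\eta(s)|\le\frac12$. On $\Re s=-1$, the functional equation gives
$D_k\sim(-\log t)^k$ and $1-a/\zeta\sim1$. Now apply the argument principle
to $\Phi$ on the rectangle with sides on $\Re s=-1$ and
$\Re s=R+\frac12$, fixed lower edge, and upper edge at height $t$.
\end{proof}

We fix such an $R$. We also recall from~\cite[Thm.~9.3]{Titch} that
\begin{equation}\label{eq:QS}
\pi Q(t)=\Im\log\zeta(\tfrac12+it)+O(1/t).
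\end{equation}
Selberg's weights $\Lambda_y(m)$ satisfy
$0\le\Lambda_y(m)\le\Lambda(m)$, and equal $\Lambda(m)$ for $m\le y$.

\begin{lemma}\label{lem:mean}
If $s=s(x)+iu$ with $x>0$, $|u|\le T/2$, and if $2\le y\le T^{1/4}$, then
\begin{gather}
\E\,\Bigl|D(s)+\sum_{m\le y^2}\frac{\Lambda_y(m)}{m^s}\Bigr|
 \ll\frac{\log T}{\log y}\,y^{-x}\Bigl(1+\frac1x\Bigr),\label{eq:selberg}\\
\E|D(s)|+\E|\zeta(s)|\ll1+1/x.\label{eq:mean}
\end{gather}
\end{lemma}
\begin{proof}
By~\cite[Thm.~14.20]{Titch} and RH, the quantity averaged
in~\eqref{eq:selberg} is
\[
\ll\frac{y^{-x}}{\log y}
 \Bigl(1+\sum_\gamma\frac1{x^2+(t+u-\gamma)^2}\Bigr),
\]
and we integrate term by term. For $D$, the bound~\eqref{eq:mean} follows
on taking $y=T^{1/4}$ and using the mean value theorem for Dirichlet
polynomials. For $\zeta$, it follows from~\cite[Thm.~7.2(A)]{Titch}.
\end{proof}

\begin{lemma}\label{lem:typical}
Fix $k\ge1$. Typically, $D$ is analytic in $|s-s(0)|\le6x_2$, and
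\begin{gather}
|D^{(j)}(s(x))|\le\lambda^2x^{-j-1}
   \quad(0\le j\le k,\ x_1\le x\le2),\label{eq:t1}\\
x_2|D(s)|\le\ell\quad(|s-s(0)|\le6x_2),\label{eq:t2}\\
\int_0^{x_1}|D(s(x))|\dif x+\int_{x_0}^\infty|D(s(x))|\dif x\ll\ell^2.
   \label{eq:t3}
\end{gather}
\end{lemma}
\begin{proof}
By Cauchy's formula and~\eqref{eq:mean}, the maximum of
$x^{j+1}|D^{(j)}(s(x))|$ over a dyadic range of $x$ has bounded mean.
There are $O(\lambda)$ ranges, so~\eqref{eq:t1} follows from Markov's
inequality.

The probability that $t$ is within $1/(\ell\log T)$ of an ordinate is
$O(1/\ell)$. Off this event, $\sum_\gamma(t-\gamma)^{-2}$ has mean
$O(\ell\log^2T)$. Since $D'(s)=-\sum_\rho(s-\rho)^{-2}+O(1)$, we typically
have $x_2^2D'(s)\ll\ell^2K^{-2}$ in the disc. As $x_2|D(s(x_2))|$ has
bounded mean, we get~\eqref{eq:t2}.

In~\eqref{eq:t3}, the range $x\le x_2$ is covered by~\eqref{eq:t2}, and
$x\ge2$ contributes $O(1)$. The rest has mean $O(\ell)$
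by~\eqref{eq:mean}.
\end{proof}

The next lemma is Backlund's familiar argument.

\begin{lemma}\label{lem:backlund}
Let $f$ be analytic, with $|f|\le M$, in $|z-z_0|\le r$. If $f$ has no zero
on a horizontal segment through $z_0$ contained in $|z-z_0|\le2r/3$, then
the oscillation of $\arg f$ on this segment is
$O(1+\log(M/|f(z_0)|))$.
\end{lemma}
\begin{proof}
Put $f_1(z)=f(z_0+z)/f(z_0)$. Jensen's formula, applied to
$f_1(z)+\overline{f_1(\bar z)}$, bounds the number of zeros of $\Re f_1$ on
the segment. Between consecutive zeros the argument changes by at most
$\pi$.
\end{proof}

On average over $t$, one lower bound allows us to apply
Lemma~\ref{lem:backlund} on many scales.

\begin{lemma}\label{lem:scales}
Let $f$ be meromorphic and $\delta$ real, with $0<|\delta|\le R$; both may
depend on $T$. Put $H_t(z)=f(\frac12+it+\delta z)$. Suppose, for some
constant $C$, that typically $|H_t(1)|\ge K^{-C}$ and
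\begin{equation}\label{eq:box}
|H_t(z)|\le K^C\quad\text{for}\quad
K^{-3}/8\le\Re z\le3,\ |\Im z|\le3 .
\end{equation}
Then typically $\log|H_t(K^{-3})|\ge-\ell^3$, and the oscillation of
$\arg H_t$ on $[K^{-3},1]$ is at most $\ell^3$.
\end{lemma}
\begin{proof}
Take $t$ satisfying both bounds. The function $u=\log(K^C/|H_t|)$ is
non-negative and superharmonic in the rectangle, and $u(1)\le2C\ell$.
Let $K^{-3}\le x\le\frac23$. The harmonic measure of
$[x,3]\times[-3,3]$ at the point $1$ has density $\gg1$ on
$\{x\}\times[-1,1]$, so
\begin{equation}\label{eq:harm}
\int_{-1}^1u(x+iy)\dif y\ll\ell .
\end{equation}
Apply Lemma~\ref{lem:backlund} with $z_0=x+iy$ and $r=7x/8$, for each of
the $O(\ell)$ values $x=\frac23\,2^{-j}\ge K^{-3}$, $j\ge0$. The intervals
$[x/2,3x/2]$ cover $[K^{-3},1]$, and $H_t(x+iy)=H_{t+\delta y}(x)$.
Hence, if $w(t)$ is the oscillation in question,
$\int_{-1}^1w(t+\delta y)\dif y\ll\ell^2$.
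Together with~\eqref{eq:harm} at $x=K^{-3}$, this shows that both
conclusions hold at $t+\delta y$, except for a set of $y\in[-1,1]$ of
measure $O(1/\ell)$. The distribution of $t+\delta y$ differs from that of
$t$ by $O(1/T)$ in total variation, so the lemma follows on averaging
over $t$.
\end{proof}

We now verify~\eqref{eq:box} in the cases that we need. Let
$0<\delta\le R$. The mean value inequality on discs of radius $K^{-3}/32$
and~\eqref{eq:mean} show that the maximum of
$\delta|D(\frac12+it+\delta z)|$ over $K^{-3}/16\le\Re z\le4$,
$|\Im z|\le4$ has mean $O(K^6\ell)$. By Cauchy's estimates,
\eqref{eq:box} holds typically for $f=\delta^kD_k$.
By~\eqref{eq:FE}, the same is true when $\delta=-x_1$. The same argument
applies to $f=\zeta-a$ with $\delta=R$.

When $\delta=R$ we have $|H_t(1)|\gg1$ for both choices of $f$. Using
also~\eqref{eq:t3} for the increment of $\arg\zeta$, we conclude that,
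for every $F$ and typical $t$,
\begin{equation}\label{eq:far}
\Delta(R,x_0)\ll\ell^3 .
\end{equation}

\section{A Gaussian model}\label{sec:model}

The range $x_0\ge x\ge x_1$ corresponds, under $x=e^{-v}$, to
$I:=[v_0,v_1]=[2\ell,\lambda-2\ell]$. Define
\[
Z(v):=\log\zeta(s(e^{-v})),\qquad
\Gamma(v):=\int_K^\infty\exp(-ue^{-v})\,\frac{dB(u)}{\sqrt u}\,,
\]
where $B$ is complex Brownian motion with $\E|B(u)|^2=u$.
By~\eqref{eq:QS} and~\eqref{eq:t3}, typically
\begin{equation}\label{eq:QZ}
\pi Q(t)=\Im\bigl(Z(v_1)-Z(v_0)\bigr)+O(\ell^2).
\end{equation}
We compare $\Gamma'$ with the stationary process
\begin{equation}\label{eq:g}
g(v):=e^{-v}\int_0^\infty\exp(-ue^{-v})\sqrt u\dif B(u)
=\int_\R\exp(w-v-e^{w-v})\dif\widetilde B(w).
\end{equation}
Here $u=e^w$, and $\widetilde B$ is a two-sided complex Brownian motion.
For real $v$ and $\tau$,
\begin{equation}\label{eq:cov}
\E\,g(v+\tau)\overline{g(v)}=\tfrac14r(\tau),\qquad
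r(\tau):=\cosh^{-2}(\tau/2),\qquad\int_\R r=4.
\end{equation}
Both $g$ and $\Gamma$ are analytic in $|\Im v|<\pi/2$.
For $|\Im v|\le\frac54$ we have $\E|g(v)|^2\ll1$ and
$\E|g(v)-\Gamma'(v)|^2\ll K^2|e^{-v}|^2$. Cauchy's formula shows that, for
fixed $j\ge0$, typically
\begin{equation}\label{eq:gbounds}
|g^{(j)}(v)|\le\lambda^2,\qquad
|g^{(j)}(v)-\Gamma^{(j+1)}(v)|\le\lambda^2/K
\end{equation}
for all complex $v$ within distance $1$ of $I$.

\begin{lemma}\label{lem:coupling}
Fix $k\ge1$ and $b>0$. We can define $t$, $B$ and a complex random variable
$C_0$ on one probability space so that $C_0$ is independent of $B$,
$\E|C_0|^2\ll\ell$, and typically
\[
\sup_{v\in I}\,\Bigl|\frac{d^j}{dv^j}\bigl(Z(v)-C_0-\Gamma(v)\bigr)\Bigr|
\le\lambda^{-b}\qquad(0\le j\le k).
\]
\end{lemma}
\begin{proof}
Put $P=T^{1/K}$ and
\[
C(t)=\sum_{2\le m\le e^K}\frac{\Lambda(m)}{m^{1/2+it}\log m},\qquad
\Pi(v)=\sum_{e^K<p\le P}\frac{\exp(-e^{-v}\log p)}{p^{1/2+it}}\,.
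\]
We first show that, for complex $v$ within distance $1$ of $I$,
\begin{equation}\label{eq:approx}
\E\,|Z(v)-C(t)-\Pi(v)|\ll1/K.
\end{equation}
Write $e^{-v}=x+iu$, so that $x\log P\gg K$ and $|e^{-v}|\ll K^{-2}$.
Integrating~\eqref{eq:selberg} with $y=P$ from $x$ to $\infty$ expresses
$Z(v)$ as a Dirichlet polynomial of length $P^2$, with mean error
$O(e^{-cK})$. By the mean value theorem, its terms with $m>P$, and those
with $m>e^K$ not prime, also have mean $O(e^{-cK})$. Removing the factor
$m^{-x-iu}$ from the terms with $m\le e^K$ costs $O(K|e^{-v}|)$ in mean.
This proves~\eqref{eq:approx}. By Cauchy's formula, the same bound holds
for each fixed derivative at points of $I$.

Choose a grid in $I$ with spacing $\asymp\lambda^{-b-3}$. Let $U\in\R^d$,
where $d=\lambda^{O(1)}$, list the real and imaginary parts of $C(t)$ and
of $\Pi^{(j)}$, $0\le j\le k$, at the grid points. Define $C_0$ by
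replacing the numbers $p^{-it}$ in $C(t)$ by independent variables uniform
on the unit circle, also independent of $B$. Let $V$ be formed from $C_0$
and $\Gamma$ as $U$ is from $C(t)$ and $\Pi$. We claim that, for each
fixed $\beta$,
\begin{equation}\label{eq:cf}
\E e^{i\xi\cdot U}-\E e^{i\xi\cdot V}\ll e^{-K/11}
\qquad(|\xi|\le\lambda^\beta).
\end{equation}

We have $\xi\cdot U=\Re\sum_{m\le P}b_mm^{-it}$, where $m$ runs over prime
powers and $|b_m|\le\lambda^{O(1)}m^{-1/2}$. Let $\Xi$ be this sum with
all the $p^{-it}$ replaced by independent uniform variables, and let
$n=\lfloor K/10\rfloor$. On expanding and integrating, the $j$th moments of
$\xi\cdot U$ and $\Xi$ differ by $O(P^{2j}/T)=O(T^{-1/2})$ for $j\le2n$.
Hoeffding's inequality gives $\E\,\Xi^{2n}\le(\lambda^{O(1)}n)^n$.
Thus, by Taylor's theorem,
\[
\E e^{i\xi\cdot U}-\E e^{i\Xi}\ll T^{-1/2}+\E\,\Xi^{2n}/(2n)!\ll e^{-n}.
\]
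The primes $p\le e^K$ contribute the same factor to $\E e^{i\Xi}$ as $C_0$
does to $\E e^{i\xi\cdot V}$. For the other primes,
$b_p=p^{-1/2}f(\log p)$, where $f$ is a linear combination of the functions
$\partial_v^j\exp(-ue^{-v})$, so that
$|f(u)|+|f'(u)|\le\lambda^{O(1)}e^{-x_1u/2}$. By the prime number theorem
(with the error term given by RH), these primes contribute
\[
\prod_{e^K<p\le P}\exp\bigl(-\tfrac14|b_p|^2+O(|b_p|^4)\bigr)
=\exp\Bigl(-\frac14\int_K^\infty|f(u)|^2\frac{du}u+O(e^{-K/4})\Bigr).
\]
Apart from the error term, this is the factor that $\Gamma$ contributes to
$\E e^{i\xi\cdot V}$. Hence~\eqref{eq:cf} holds.

Now add to every coordinate of $U$ and $V$ an independent centred normal
variable with standard deviation $\eta=\lambda^{-b-1}/d$. Typically this
moves each vector by at most $\lambda^{-b-1}$. By Fourier inversion
and~\eqref{eq:cf}, the densities of the new vectors differ by
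\[
\ll\bigl(e^{-K/11}+e^{-\eta^2\lambda^{2\beta}/4}\bigr)(4\pi/\eta^2)^{d/2}.
\]
Both vectors have mean square $\lambda^{O(1)}$, so they typically lie in a
ball of volume $\exp(\lambda^{O(1)})$, with exponent independent of
$\beta$. Taking $\beta$ large, we see that their distance in total
variation is $o(1)$. They can therefore be coupled so as to be typically
equal. With~\eqref{eq:approx}, this gives an error $O(\lambda^{-b-1})$ at
all grid points. Finally, \eqref{eq:t1} and~\eqref{eq:gbounds} show that
$Z^{(j)}$ and $\Gamma^{(j)}$ are typically $O(\lambda^2)$ on $I$ for
$1\le j\le k+1$. The bound therefore extends to all of $I$.
\end{proof}

To transfer winding numbers from the model to $\zeta$, we must keep the
model away from the points about which it winds.

\begin{lemma}\label{lem:avoid}
Let $f$ be a random complex $C^1$ function on an interval $J$ with
$|J|\ge1$, and let $\mathcal S\subset\mathbb C$. Suppose that
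$\PP(\operatorname{dist}(f(v),\mathcal S)<\eta)\ll\eta^2$, uniformly in $v$
and $\eta$. Then, for $0<\eta\le1\le M$,
\[
\PP\Bigl(\min_J\operatorname{dist}(f,\mathcal S)<\eta,\ \max_J|f'|\le M\Bigr)
\ll|J|M\eta .
\]
\end{lemma}
\begin{proof}
On this event, the set where $\operatorname{dist}(f,\mathcal S)<2\eta$ has
measure at least $\eta/M$. Its expected measure is $O(|J|\eta^2)$.
\end{proof}

\section{Zeros of the derivatives}\label{sec:deriv}

With $x=e^{-v}$, repeated differentiation of $e^Z$ gives
\begin{equation}\label{eq:Pk}
(-x)^kD_k(s(x))=P_k\bigl(Z'(v),\dots,Z^{(k)}(v)\bigr),
\end{equation}
where $P_k(z_1,\dots,z_k)-z_k$ is a real polynomial in
$z_1,\dots,z_{k-1}$, and $P_1(z_1)=z_1$. Define the stationary process
\[
h:=P_k(g,g',\dots,g^{(k-1)}).
\]
The derivatives of the kernel in~\eqref{eq:g} are linearly independent,
so $(g,\dots,g^{(k-1)})(v)$ is a nondegenerate complex Gaussian vector.
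Conditioning on its first $k-1$ entries shows that $h(v)$ has a bounded
density. Thus Lemma~\ref{lem:avoid} applies to $h$ with $\mathcal S=\{0\}$.
In particular, $h$ almost surely has no real zero.

\begin{lemma}\label{lem:clt}
Let $W_n$ be the increment of $\arg h$ on $[0,n]$, and let
$Y_n=\int_0^n\Im g(v)\dif v$. As the real number $n$ tends to infinity,
$(Y_n,W_n)/\sqrt n$ converges in distribution to a centred Gaussian vector
$(Y^*,W^*)$ with $\Var Y^*=\frac12$ and $\Var(2Y^*+W^*)>0$.
If $k=1$, then $Y^*$ and $W^*$ are independent, and
\[
\Var W^*=4-2\sqrt2\,\log(1+\sqrt2).
\]
\end{lemma}
\begin{proof}
Let $y_j=Y_{j+1}-Y_j$ and $\theta_j=W_{j+1}-W_j$. The pairs
$(y_j,\theta_j)$ are the shifts of a fixed function of an independent
sequence, namely the increments of $\widetilde B$ on unit intervals.
Define $g_m$, $h_m$, $y_{0,m}$, $\theta_{0,m}$ by restricting the last
integral in~\eqref{eq:g} to $|w|\le m$. The maxima of $|g-g_m|$ and
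$|h-h_m|$ on $|v-\frac12|\le1$ have $L^2$ norm $O(e^{-m})$. For large $m$,
the density of $h_m(\frac12)$ is bounded uniformly in $m$.
Lemma~\ref{lem:backlund} now shows that the oscillations of $\arg h$ and
$\arg h_m$ on $[0,1]$ have bounded fourth moments. In particular, we may
suppose that $n$ is an integer. Complex conjugation shows that $y_j$ and
$\theta_j$ have mean zero.

Lemma~\ref{lem:avoid}, with $\eta=e^{-m/4}$ and $M=e^{m/8}$, shows that
outside an event of probability $O(e^{-m/8})$ we have $|h|\ge e^{-m/4}$ and
$|h-h_m|\le e^{-m/2}$ on $[0,1]$. In that case
$\theta_0-\theta_{0,m}\ll e^{-m/4}$. By H\"older's inequality,
\[
\|\theta_0-\theta_{0,m}\|_2+\|y_0-y_{0,m}\|_2\ll e^{-cm}.
\]
Hence the covariances of the sequence $(y_j,\theta_j)$ decay exponentially.
A centred $L^2$ function of an independent, identically distributed
sequence satisfies the central limit theorem if the errors of its
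$L^2$ approximations by functions of the coordinates in $[-m,m]$ are
summable in $m$~\cite[\S18.6]{IL}. The limiting variance is the sum of the
covariances. Applying this to linear combinations of $y_0$ and $\theta_0$
gives the convergence. By~\eqref{eq:cov},
$\Var Y^*=\frac18\int_\R r=\frac12$.

Suppose that $\Var(2Y^*+W^*)=0$. Because the covariances decay
exponentially, $2Y_n+W_n$ is then bounded in $L^2$. It
follows~\cite[\S18.2]{IL} that $2y_j+\theta_j=f_{j+1}-f_j$, where the $f_j$
are the shifts of a real $L^2$ function. Put
$u_j=e^{if_j}\,\overline{h(j)}/|h(j)|$. Then
$e^{2iY_n}\overline{u_n}u_0=1$. Let $u_j'$ be the conditional expectation
of $u_j$ given the increments of $\widetilde B$ on $[j-m,j+m]$, with $m$ so
large that $\E|u_j-u_j'|\le\frac14$. Then
$|\E\,e^{2iY_n}\overline{u_n'}u_0'|\ge\frac12$ for all $n$.
However, the increments on $(m,n-m)$ contribute to $Y_n$ a normal variable
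that is independent of everything else in this expectation, and whose
variance tends to infinity. The expectation therefore tends to $0$,
a contradiction.

Finally, let $k=1$, so that $h=g$. The symmetry $g\mapsto-g$ fixes $W_n$
and changes the sign of $Y_n$. Thus $Y^*$ and $W^*$ are uncorrelated, and
so independent. For a stationary complex Gaussian process with real
positive correlation function $r$, the variance formula
of~\cite[Thm.~1]{BF} reads
\[
\Var W_n=\frac12\int_{-n}^n(n-|\tau|)\,(\log r)''(\tau)\,
\log\bigl(1-r(\tau)^2\bigr)\dif\tau .
\]
In our case $(\log r)''=-r/2$. With $z=\tanh(\tau/2)$ we have $r=1-z^2$
and $r\dif\tau=2\dif z$, so
\[
\Var W^*=-\int_0^1\log\bigl(z^2(2-z^2)\bigr)\dif z
=4-2\sqrt2\,\log(1+\sqrt2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:deriv}$]
Here $\Phi=D_k$. By~\eqref{eq:gbounds} and Lemma~\ref{lem:avoid}, there is
a constant $C$ such that typically $|h|\ge\lambda^{-C}$ on $I$.
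Take $b$ large in Lemma~\ref{lem:coupling}. Then \eqref{eq:gbounds}
and~\eqref{eq:Pk} show that typically
\begin{equation}\label{eq:Dh}
(-x)^kD_k(s(x))=h(v)(1+o(1))\qquad(x=e^{-v},\ v\in I).
\end{equation}
Thus $\Delta(x_0,x_1)$ is within $o(1)$ of the increment $W$ of $\arg h$
on $I$.

We split the rest of the line at $\pm x_2$ and $-x_1$. By~\eqref{eq:Dh},
Lemma~\ref{lem:scales} applies to $f=\delta^kD_k$ with $\delta=x_1$.
It gives $\Delta(x_1,x_2)\ll\ell^3$ and
$x_1^k|D_k(s(x_2))|\ge e^{-\ell^3}$. By~\eqref{eq:t2} we have
$x_2^kD_k\ll\ell^k$ in the disc with centre $s(x_2)$ and radius $4x_2$.
Lemma~\ref{lem:backlund} then gives $\Delta(x_2,-x_2)\ll\ell^3$.

Since $\lambda^2/x_1=o(\log T)$, the functional equation
and~\eqref{eq:t1} give
\[
D_k(s(-x))=(-\log T)^k(1+o(1))\qquad(x_1\le x\le\tfrac32).
\]
Hence $\Delta(-x_1,-\frac32)=o(1)$. This also allows us to apply
Lemma~\ref{lem:scales} with $\delta=-x_1$, so
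$\Delta(-x_2,-x_1)\ll\ell^3$.

Combining these estimates with \eqref{eq:arg}, \eqref{eq:far}
and~\eqref{eq:QZ}, we have typically
\[
2\pi\bigl(Q_F(t)-Q(t)\bigr)=W+O(\ell^3),\qquad
\pi Q(t)=\int_I\Im g(v)\dif v+O(\ell^2).
\]
Since $|I|\sim\lambda$ and $2\pi\omega=\sqrt{2\lambda}$, the theorem
follows from Lemma~\ref{lem:clt}, with $c_k=\frac12\Var(2Y^*+W^*)$.
\end{proof}

\begin{remark}
For $k\ge2$ the process $h$ is not Gaussian, and we have not
evaluated $c_k$.
\end{remark}

\section{Solutions of $\zeta(s)=a$}\label{sec:apoints}

Apply Lemma~\ref{lem:coupling} with $k=1$ and $b=5$, fix a value of
$\log a$, and write
\[
U(v)=X(v)+iY(v):=C_0+\Gamma(v)-\log a .
\]
The kernel defining $\Gamma$ is real. Hence, given $C_0$, the processes $X$
and $Y$ are independent and Gaussian, each with covariance
\begin{equation}\label{eq:covX}
\frac12\int_K^\infty e^{-u(e^{-v}+e^{-w})}\,\frac{du}u
=\frac{\min(v,w)-\ell}2+O(1)\qquad(v,w\in I).
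\end{equation}
Let $w_1<\dots<w_J$ be the zeros of $X$ in $I$, and put
\[
I_\pm:=\{v\in I:\pm X(v)>0\},\qquad Y_\pm:=\int_{I_\pm}Y'(v)\dif v .
\]
By~\eqref{eq:covX}, and since $X'$ has bounded variance, the integrand in
Rice's formula is $O((v-\ell)^{-1/2})$, uniformly in $C_0$. Therefore
\begin{equation}\label{eq:J}
\E J\ll\sqrt\lambda .
\end{equation}

Each $w_j$ contributes a bounded term to the winding of $1-e^{-U}$.
The bound~\eqref{eq:J} is as large as our main term, so we need
cancellation between these contributions.

\begin{lemma}\label{lem:saw}
Typically, the increment of $\arg(1-e^{-U})$ on $I$ is
$-Y_-+O(\lambda^{1/3})$.
\end{lemma}
\begin{proof}
Use the principal logarithm. On a component of $I_+$, the argument equals
$\Im\log(1-e^{-U})$ up to a constant. On a component of $I_-$, it equals
$-Y+\Im\log(1-e^U)$ up to a constant. At $w_j$ these two imaginary parts
are $\psi(Y(w_j))$ and $-\psi(Y(w_j))$, where
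$\psi(y)=\sum_{m\ge1}m^{-1}\sin my$ is a bounded sawtooth function.
The increment is therefore
\[
-Y_-+\Sigma+O(1),\qquad\Sigma:=\sum_{j\le J}e_j\,\psi(Y(w_j)),
\]
where the $e_j\in\{0,\pm2\}$ depend only on $X$.

Condition on $C_0$ and $X$, and let $w'<w$ lie in $I$. The variance of
$Y(w)$ given $Y(w')$ is
\[
\frac12\int_K^\infty
\bigl(e^{-ue^{-w}}-\alpha e^{-ue^{-w'}}\bigr)^2\,\frac{du}u\,,
\]
where the regression coefficient $\alpha$ lies in $[0,2]$
by~\eqref{eq:covX}. For $3e^{w'}\le u\le e^w$, the expression in brackets
exceeds $\frac14$, so this variance is at least $(w-w'-2)/32$.
The Fourier series of $\psi$ now gives
$\E\,\psi(Y(w))\psi(Y(w'))\ll e^{-c(w-w')}$. Thus
\begin{equation}\label{eq:Sigma}
\E(\Sigma^2\mid C_0,X)\ll\sum_{i,j\le J}e^{-c|w_i-w_j|}.
\end{equation}

Cover $I$ by $O(\lambda)$ unit intervals with centres in $I$. Typically
$|X'|\ge\lambda^{-2}$ at every centre. By~\eqref{eq:gbounds}, the analytic
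continuation of $X'$ is typically $O(\lambda^2)$ within distance $1$ of
$I$. Jensen's formula and Rolle's theorem then show that each of the
intervals contains $O(\log\lambda)$ of the $w_j$. The right side
of~\eqref{eq:Sigma} is therefore typically $O(J\log\lambda)$, which is
typically $O(\lambda^{3/5})$ by~\eqref{eq:J}. The lemma follows from
Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:arcsine}
With the notation of Theorem~\ref{thm:apoints},
\[
(Y_+,Y_-)\big/\sqrt{\lambda/2}\Rightarrow
\bigl(\sqrt A\,G_1,\ \sqrt{1-A}\,G_2\bigr).
\]
\end{lemma}
\begin{proof}
Given $C_0$ and $X$, the vector $(Y_+,Y_-)$ is centred and Gaussian.
On $I$ we have $\E\,Y'(v)Y'(w)=r(v-w)/8+O(K^{-2})$. As $r$ decays
exponentially and has integral $4$, the conditional variances are
$\frac12|I_\pm|+O(J+1)$, and the conditional covariance is $O(J+1)$.
In view of~\eqref{eq:J}, it remains to show that
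$|I_+|/\lambda\Rightarrow A$.

By~\eqref{eq:covX} and $\E|C_0|^2\ll\ell$, the finite-dimensional
distributions of $X(\alpha\lambda)/\sqrt{\lambda/2}$, $0<\alpha<1$,
converge to those of standard Brownian motion. The $m$th moment of
$|I_+|/\lambda$ is the integral of
$\PP(X(\alpha_1\lambda)>0,\dots,X(\alpha_m\lambda)>0)$ over
$(I/\lambda)^m$. By dominated convergence, it tends to the $m$th moment of
the time in $[0,1]$ for which Brownian motion is positive. By L\'evy's
theorem, this time has the distribution of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:apoints}$]
Here $\Phi=1-a/\zeta$. By~\eqref{eq:gbounds} and Lemma~\ref{lem:avoid},
typically $\operatorname{dist}(U,2\pi i\Z)\ge\lambda^{-4}$ on $I$, so that
$|e^U-1|\gg\lambda^{-4}$. Since $Z-\log a=U+O(\lambda^{-5})$, we have
$\Phi(s(e^{-v}))=(1-e^{-U(v)})(1+o(1))$ on $I$.
Lemma~\ref{lem:saw} gives
\begin{equation}\label{eq:mid}
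\Delta(x_0,x_1)=-Y_-+O(\lambda^{1/3}).
\end{equation}

By~\eqref{eq:covX}, typically $\ell^3<|X(v_1)|<\lambda$.
Then~\eqref{eq:t3} shows that $|\zeta(s(x))|\ne|a|$ for $0\le x\le x_1$.
For $-\frac32\le x\le0$, the Hadamard product and RH give
\[
\Re D(s(x))=\sum_\gamma\frac{x}{x^2+(t-\gamma)^2}-\frac12\log t+O(1)<0,
\]
so $|\zeta(s(x))|$ increases as $x$ decreases. By the functional equation,
$\log|\zeta(s(-x_1))|\ge K^2-\lambda-O(1)>\log|a|$.

The segment from $s(x_1)$ to $s(-\frac32)$ therefore consists of at most
two pieces. On the first, which may be empty and lies in $|x|\le x_1$,
we have $|\zeta|<|a|$. There $\Phi=-(a/\zeta)(1-\zeta/a)$, and the
increment of $\arg\Phi$ is $O(\ell^2)$ by~\eqref{eq:FE} and~\eqref{eq:t3}.
On the second we have $|\zeta|>|a|$, so $\Re\Phi>0$.
Hence $\Delta(x_1,-\frac32)\ll\ell^2$.

From \eqref{eq:arg}, \eqref{eq:far}, \eqref{eq:QZ} and~\eqref{eq:mid},
we now have typically
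\[
\pi Q(t)=Y_++Y_-+O(\ell^2),\qquad
\pi Q_F(t)=Y_++\tfrac12Y_-+O(\lambda^{1/3}).
\]
Since $\pi\omega=\sqrt{\lambda/2}$, the theorem follows from
Lemma~\ref{lem:arcsine}.
\end{proof}

\section{Sums over zeros}\label{sec:sums}

Let $\phi$ be positive and twice continuously differentiable, with
$\phi'\le0$, $\phi''\ge0$ and $\int^\infty\phi(u)\log u\dif u<\infty$,
as in~\cite{BPT}. Define
\[
E_F(t):=\sum_{\gamma>t}\phi(\gamma)-\int_t^\infty\phi(u)\dif L_F(u),
\]
where $\gamma$ now runs over the ordinates of the zeros counted by $N_F$.

\begin{corollary}\label{cor:sums}
If $\phi'(u)\log u\ll\phi(u)$, then
\[
E_F(t)=-\phi(t)Q_F(t)+O(\phi(t)).
\]
Hence $E_F(t)/(\omega\phi(t))$ converges in distribution to
$\mathcal N(0,c_k)$ if $F=\zeta^{(k)}$, and to $\frac12\sqrt{1+3A}\;G_1$
if $F=\zeta-a$.
\end{corollary}
\begin{proof}
We follow~\cite{BPT}. Partial summation gives
\[
E_F(t)=-\phi(t)Q_F(t)-\int_t^\infty\phi'(u)Q_F(u)\dif u .
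\]
By~\eqref{eq:arg}, \eqref{eq:QS} and the Cauchy--Riemann equations,
$Q_F=H'+O(1)$ almost everywhere, where $H$ is the locally absolutely
continuous function
\[
H(u)=\frac1\pi\int_{1/2}^{2}\log|\zeta(\sigma+iu)|\dif\sigma
+\frac1{2\pi}\int_{-1}^{R+1/2}\log|\Phi(\sigma+iu)|\dif\sigma .
\]
Both $F$ and $\zeta$ grow polynomially in vertical strips and are bounded
away from zero on $\Re s=R+\frac12$. The usual local factorisation
(see~\cite[\S3.9, \S9.6]{Titch}) therefore gives $H(u)\ll\log u$.
Integrating by parts and using $\phi''\ge0$, we get
$\int_t^\infty\phi'H'\ll|\phi'(t)|\log t+\phi(t)/t$. The bounded term
contributes $O(\phi(t))$. The last assertion follows from
Theorems~\ref{thm:deriv} and~\ref{thm:apoints}, since the limits are
symmetric.
\end{proof}

\begin{example}
Take $\phi(u)=u^{-2}$, and estimate $\sum1/\gamma^2$ by summing up to
height $t$ and replacing the tail by an integral. In units of
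$\omega/t^2$, the limiting distribution of the error has standard deviation
$1$ for the zeros of $\zeta$, $\sqrt{c_1}=1.324\ldots$ for the zeros of
$\zeta'$, and $\sqrt{5/8}=0.790\ldots$ for the solutions of $\zeta(s)=a$,
whatever the value of $a\ne0$.
\end{example}

\begin{remark}
Our results concern convergence in distribution. We have not proved
convergence of moments, and the method does not determine the maximal order
of $Q$ or $Q_F$.
\end{remark}

\end{document}
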